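\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Asymptotic maximal rank on $\mathbb{CP}^2$ blown up in $10$ or more points}
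\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We combine the degeneration behind the recent proof of Nagata's Conjecture with a reduction modulo large primes. Let $n \geq 10$ be a non-square. We show that $n$ general points of multiplicity $m$ impose the expected number of conditions, up to an error $o(m)$, on plane curves of any degree, and more generally on the twists of any vector bundle which is semistable on a smooth cubic. In particular all graded Betti numbers of $10$ general points of multiplicity $m$ take their conjectured values up to $o(m)$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\begin{conj}[see \cite{Har00, HHF03}] \label{conj}
Let $I \subset \CC[x_0,x_1,x_2]$ be the ideal generated by the forms vanishing to order $m$ in $n \geq 10$ general points of $\mathbb{CP}^2$. For $d \geq 0$ set
\[ h(d) := \max \left\{ 0, \binom{d+2}{2} - n\binom{m+1}{2} \right\}. \]
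\begin{itemize}
\item[(a)] The space $I_d$ has dimension $h(d)$.
\item[(b)] $I$ has $\max\{0, h(d+1) - 3h(d)\}$ minimal generators of degree $d+1$.
\end{itemize}
\end{conj}

\noindent Part (a) is the homogeneous case of the Harbourne-Gimigliano-Hirschowitz Conjecture, and (b) is Harbourne's conjecture on ideal generation. The multi-point Seshadri constant of $\cO_{\PP^2}(1)$ governs the terms of order $m^2$ in (a): it equals $1/\sqrt{n}$, as conjectured by Nagata, if and only if (a) holds up to an error $o(m^2)$.

\noindent For $10$ points Ciliberto and Miranda \cite{CM08} bounded this constant from below by $\frac{55}{174}$. Eckl \cite{Eck09} reached $\frac{117}{370}$ (see also \cite{CDMR09}), Petrakiev \cite{Pet12} reached $\frac{228}{721}$, and Pokora and Szemberg \cite{PS26} reached $\frac{8658}{27379}$. Nagata's Conjecture has now been proved by OpenAI \cite{Ope26}; see the accounts of Tevelev \cite{Tev26} and Eckl \cite{Eck26}. So the constant itself cannot be improved any further.

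\noindent Together with Kawamata-Viehweg vanishing, Nagata's Conjecture yields (a) up to an error $O(m)$. But in the degrees $d = \sqrt{n}\,m + O(1)$ where the generators of $I$ live, the numbers in Conjecture~\ref{conj} are themselves of size $O(m)$. For unbounded $m$, part (a) is known if $n$ is a square (see e.g.\ \cite{CM06}), and results on (b) for even squares can be found in \cite{HHF03, HR04}. In this paper we determine the terms of order $m$ for all non-squares $n$, and we do so for vector bundles.

\begin{thm} \label{main-thm}
Let $n \geq 10$ be a non-square, and let $\cE$ be a vector bundle on $\mathbb{CP}^2$ whose restriction to some smooth cubic is semistable. For every $\varepsilon > 0$ there is an $m_0$ with the following property. If $m \geq m_0$ and $\cI$ is the ideal sheaf of $n$ general points, then for all $d \in \ZZ$
\[ \min \left\{ h^0(\cE(d) \otimes \cI^m),\ h^1(\cE(d) \otimes \cI^m) \right\} \leq \varepsilon m. \]
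\end{thm}

\noindent The hypothesis holds for all exceptional bundles. The cases $\cE = \cO_{\PP^2}$ and $\cE = \Omega_{\PP^2}$ give:

\begin{cor} \label{main-cor}
If $n \geq 10$ is not a square, for example $n = 10$, then both parts of Conjecture~\ref{conj} hold up to an error $o(m)$, uniformly in $d$. Hence every graded Betti number of $I$ differs from its conjectured value by $o(m)$.
\end{cor}

\noindent The corollary contains the value $1/\sqrt{n}$ of the Seshadri constant. We do not prove Conjecture~\ref{conj} itself, and we obtain no explicit rate for the error.

\noindent Our starting point is the method of \cite{Ope26}, in the form given in \cite{Tev26}. The plane degenerates to the normal bundle of a cubic, and theta functions on the cubic degenerate to the monomials in a triangle with irrational slopes. Nagata's inequality follows by filtering these monomials by the order of vanishing along a one-parameter subgroup, one order at a time. Rounding can cause a bounded loss at each of the $m$ steps, which adds up to an error $O(m)$. We remove this error in two steps:
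\begin{enumerate}[leftmargin=*]
\item We treat many consecutive orders of vanishing together. In a suitable limit the resulting linear systems become sections of explicit vector bundles on $\PP^1$, which are iterated extensions of line bundles of quasi-periodic degrees.
\item We show that these extensions cancel almost all of the superfluous cohomology. Modulo a large prime $p$, the $a$-th and the $(a+p)$-th line bundle interact through a single binomial coefficient. By Vinogradov's theorem on the distribution of $p\vartheta$ modulo $1$, we can choose $p$ so that a definite proportion of the remaining $H^0$ meets the remaining $H^1$.
\end{enumerate}

\noindent Section~\ref{line-sec} is concerned with the bundles on $\PP^1$. The degenerations are constructed in Section~\ref{deg-sec}, which ends with the proofs of Theorem~\ref{main-thm} and Corollary~\ref{main-cor}. In Section~\ref{end-sec} we point out what is left open.

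\vspace{0.2cm}

\noindent \textbf{Notation.}
For $t \in \RR$ we write $\{t\} = t - \lfloor t \rfloor$ and $t^+ = \max\{0,t\}$. The symbol $|\cdot|$ denotes the cardinality of a finite set of integers or lattice points, and the Lebesgue measure of a subset of $\RR/\ZZ$. We use three classical results:
\begin{itemize}[leftmargin=*]
\item \textit{Weyl's theorem.} If $\vartheta$ is irrational and $\varphi$ is Riemann integrable on $\RR/\ZZ$, then $\frac{1}{N}\sum_{a=0}^{N-1} \varphi(z + a\vartheta) \to \int \varphi$, uniformly in $z$.
\item \textit{Vinogradov's theorem} \cite[Ch.~XI]{Vin54}. If $\vartheta$ is irrational, then the numbers $p\vartheta$, $p$ prime, are equidistributed modulo $1$.
\item \textit{Lucas' theorem.} If $p$ is prime and $0 \leq a, a', b, b' < p$, then $\binom{a'p+a}{b'p+b} \equiv \binom{a'}{b'}\binom{a}{b}$ modulo $p$.
\end{itemize}

\section{Quasi-periodic vector bundles on the line} \label{line-sec}

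\subsection{The bundles}

\noindent Let $y$ be the coordinate on $\PP^1$. The index $P$ always runs through the three points $0, 1, \infty$.

\begin{Def} \label{adm-def}
A triple $\theta = (\theta_0, \theta_1, \theta_\infty)$ of irrational real numbers is \textbf{admissible} if
\begin{itemize}
\item[(i)] $\theta_0 + \theta_1 + \theta_\infty = 0$ and $\theta_1, \theta_\infty > 0$,
\item[(ii)] $\{\theta_1\} + \{\theta_\infty\} < 1$,
\item[(iii)] there are $\vartheta \in \RR$ and $n_P \in \ZZ$ such that $\theta_P \equiv n_P \vartheta$ modulo $\ZZ$ for all $P$.
\end{itemize}
\end{Def}

\noindent Then $\vartheta$ is irrational, and the $n_P$ are non-zero and add up to $0$.

\begin{const} \label{V-const}
Fix an admissible $\theta$. For $\beta = (\beta_0, \beta_1, \beta_\infty) \in \RR^3$ and $a \in \ZZ$ set
\[ u_P(a) := \lfloor \theta_P a + \beta_P \rfloor + 1, \qquad d_a := -\sum_P u_P(a), \qquad \delta(\beta) := -\frac{1}{2} - \sum_P \beta_P. \]
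For a finite interval $A \subset \ZZ$ let $T = (T_{ab})_{a,b \in A}$ be the lower triangular matrix with $T_{ab} = 1/(a-b)!$ for $a \geq b$. We define a vector bundle $\cV(\beta, A)$ on $\PP^1$. Its local sections are the vectors $f = (f_a)_{a \in A}$ of rational functions which are regular outside $0, 1, \infty$ and satisfy at these points
\[ \ord_0 f_a \geq u_0(a), \qquad \ord_1 (Tf)_a \geq u_1(a), \qquad \ord_\infty f_a \geq u_\infty(a). \]
The following properties are read off from the definition.
\begin{enumerate}[leftmargin=*]
\item If $A$ is cut into an initial segment $A'$ and a final segment $A''$, there is an exact sequence
\[ 0 \to \cV(\beta, A'') \to \cV(\beta, A) \to \cV(\beta, A') \to 0. \]
Furthermore $\cV(\beta, \{a\}) \cong \cO(d_a)$.
\item Adding to $\beta$ an integral vector $(k_0,k_1,k_\infty)$ with sum $0$ gives an isomorphic bundle, by multiplication with $y^{k_0}(y-1)^{k_1}$. Shifting $A$ by $1$ amounts to adding $\theta$ to $\beta$. Conjugating $T$ by a constant diagonal matrix does not change the isomorphism class. All these isomorphisms respect the sequences in (1).
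\item We have $d_a = -\sum \beta_P - 3 + \sum \{\theta_P a + \beta_P\}$. Hence, by Weyl's theorem, $\chi(\cV(\beta,A)) = \delta(\beta)|A| + o(|A|)$, uniformly in $\beta$.
\item By Serre duality $H^1(\cV(\beta,A))^\vee$ is the space of \textit{cosections}. These are the vectors $g = (g_a)_{a \in A}$ of rational $1$-forms such that $\sum f_a g_a$ is regular for every local section $f$.
\end{enumerate}
\end{const}

\begin{thm} \label{line-thm}
Let $\theta$ be admissible and $\varepsilon > 0$. If $|A|$ is large enough, then for all $\beta \in \RR^3$
\[ h^0(\cV(\beta,A)) \leq (\delta(\beta)^+ + \varepsilon)\,|A|. \]
\end{thm}

\noindent If $\sum \beta_P \geq 0$, then all $d_a \leq -1$ and $h^0 = 0$. If $\sum \beta_P < -1$, then all $d_a \geq -1$ and $h^0 = \chi$. In both cases the estimate follows from (3). In the next two subsections we therefore fix $\beta$ with $-1 \leq \sum \beta_P < 0$ and write $\delta = \delta(\beta)$. Then $d_a \in \{-2,-1,0\}$ for all $a$.

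\noindent The first non-zero entry $f_a$ of a global section is a section of $\cV(\beta,\{a\})$, so $d_a = 0$. The last non-zero entry $g_b$ of a cosection is a cosection of $\cV(\beta,\{b\})$, so $d_b = -2$. Thus, up to non-zero constants,
\begin{equation} \label{lead-eq}
f_a = y^{u_0(a)}(y-1)^{u_1(a)}, \qquad g_b = y^{-u_0(b)}(y-1)^{-u_1(b)}\,dy.
\end{equation}

\subsection{Densities}

\noindent For $z \in \RR$ and $L \geq 0$ set
\[ \cV(z,L) := \cV\bigl(\beta + z(n_0,n_1,n_\infty), \{0, \ldots, L-1\}\bigr), \qquad h^i(z,L) := h^i(\cV(z,L)). \]
By (2) these only depend on $z$ modulo $1$, and shifting the interval by $a$ replaces $z$ by $z + a\vartheta$. For fixed $L$ the integers $u_P(a)$ are step functions of $z \in [0,1)$. So only finitely many bundles occur, and we can set
\[ \bar h^i(L) := \int_0^1 h^i(z,L)\,dz. \]
The formula for $d_a$ in (3) gives $\bar h^0(L) - \bar h^1(L) = \delta L$. For $L \geq 1$ we define two subsets of $\RR/\ZZ$:
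\begin{align*}
J_0(L) &:= \{ z : \cV(z,L) \text{ has a section with } f_0 \neq 0 \}, \\
J_1(L) &:= \{ z + (L-1)\vartheta : \cV(z,L) \text{ has a cosection with } g_{L-1} \neq 0 \}.
\end{align*}
By (1) and \eqref{lead-eq}, the indicator function of $J_0(L)$ is $h^0(z,L) - h^0(z+\vartheta, L-1)$, and that of $J_1(L) - (L-1)\vartheta$ is $h^1(z,L) - h^1(z,L-1)$. Consequently
\begin{equation} \label{dens-eq}
|J_i(L)| = \bar h^i(L) - \bar h^i(L-1), \qquad |J_1(L)| = |J_0(L)| - \delta.
\end{equation}
Projection to initial segments shows $J_0(L+1) \subset J_0(L)$. Let $\kappa := \lim |J_0(L)|$. Then
\begin{equation} \label{kappa-eq}
\kappa \geq \delta^+, \qquad \bar h^0(L) \geq \kappa L, \qquad \bar h^0(L)/L \to \kappa.
\end{equation}

\subsection{Reduction modulo a prime}

\begin{lem} \label{prime-lem}
Fix $L \geq 1$. For all sufficiently large primes $p$,
\[ \bar h^0(2p) \leq p\,\bigl| J_0(L) \cup (J_1(L) - p\vartheta) \bigr| + p\delta + 2L. \]
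\end{lem}
\begin{proof}
Fix $z$, and let $u_P(a)$ be the integers belonging to $\cV(z,2p)$. Conjugation by $\mathrm{diag}(a!)$ turns $T$ into the Pascal matrix $\bigl(\binom{a}{b}\bigr)_{0 \leq a,b < 2p}$. This matrix is invertible over $\ZZ$, so it defines a model of $\cV(z,2p)$ on $\PP^1_\ZZ$. Let $\overline{\cV}$ be its reduction modulo $p$. By semicontinuity, $h^0(z,2p) \leq h^0(\overline{\cV})$. Cutting the interval into halves we obtain
\[ 0 \to \cV'' \to \overline{\cV} \to \cV' \to 0. \]
By Lucas' theorem the matrix of $\overline{\cV}$ is
\[ \begin{pmatrix} T' & 0 \\ T' & T' \end{pmatrix}, \qquad T' = \Bigl(\tbinom{a}{b}\Bigr)_{0 \leq a,b < p}. \]
Hence a global section $f$ of $\cV'$ lifts to $(f,0)$ away from $y = 1$, and to $(f,-f)$ near $y = 1$. Up to sign, the connecting map $\partial: H^0(\cV') \to H^1(\cV'')$ is therefore given by
\begin{equation} \label{pair-eq}
\langle \partial f, g \rangle = \res_{y=1} \sum_{c=0}^{p-1} f_c\, g_{c+p},
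\end{equation}
where $g$ is a cosection of $\cV''$.

\noindent Let $A_0 \subset \{0, \ldots, p-1\}$ be the set of positions of first non-zero entries of sections of $\cV'$. Let $A_1 \subset \{0, \ldots, p-1\}$ be the set of $b$ such that $b+p$ is the position of the last non-zero entry of a cosection of $\cV''$. Since \eqref{lead-eq} holds over any field, $|A_0| = h^0(\cV')$ and $|A_1| = h^1(\cV'')$.

\vspace{0.2cm}

\noindent \textit{Claim.} If $p$ is large, then $\rk \partial \geq |A_0 \cap A_1|$.

\vspace{0.2cm}

\noindent \textit{Proof of the Claim.} Suppose that $f$ starts at position $a$ and $g$ ends at position $b+p$. If $b < a$, then \eqref{pair-eq} vanishes. If $b = a$, a single term remains. By \eqref{lead-eq} it is a non-zero multiple of
\[ \res_{y=1} y^{-U_0}(y-1)^{-U_1}\,dy = \binom{-U_0}{U_1 - 1}, \qquad U_P := u_P(a+p) - u_P(a). \]
Here $|U_P - p\theta_P| < 1$. By conditions (i) and (ii) of Definition~\ref{adm-def}, for large $p$ the two base $p$ digits of $U_1 - 1$ are
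\[ \lfloor \theta_1 \rfloor \quad \text{and} \quad \{\theta_1\}\,p + O(1), \]
and those of $-U_0$ are
\[ \lfloor \theta_1 \rfloor + \lfloor \theta_\infty \rfloor \quad \text{and} \quad (\{\theta_1\} + \{\theta_\infty\})\,p + O(1). \]
So by Lucas' theorem the binomial coefficient is not divisible by $p$, once $p$ exceeds a bound depending only on $\theta$. Choosing one section and one cosection for each element of $A_0 \cap A_1$, we obtain a triangular pairing matrix with non-zero diagonal. \hfill $\Box$

\vspace{0.2cm}

\noindent As $h^0(\cV'') = |A_1| + \chi(\cV'')$, the Claim yields
\begin{equation} \label{union-eq}
h^0(z,2p) \leq h^0(\cV') + h^0(\cV'') - \rk \partial \leq |A_0 \cup A_1| + \chi(\cV'').
\end{equation}

\noindent It remains to compare $A_i$ with $J_i(L)$. The finitely many bundles $\cV(\cdot,L)$ and $\cV(\cdot,L-1)$ are defined over $\ZZ[1/L!]$, and for large $p$ their cohomology has the same dimension modulo $p$ as in characteristic $0$. So $J_0(L)$ and $J_1(L)$ may be computed modulo $p$. Since $0!, \ldots, (p-1)!$ are units, $T'$ is diagonally conjugate to $(1/(a-b)!)$. Thus the subquotients of $\cV'$ and $\cV''$ belonging to intervals $\{c, \ldots, c+L-1\}$ are the reductions of the bundles $\cV(z + c\vartheta, L)$. Truncating sections and cosections to $L$ entries we find
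\begin{align*}
a \in A_0,\ a \leq p - L &\ \Longrightarrow\ z + a\vartheta \in J_0(L), \\
a \in A_1,\ a \geq L - 1 &\ \Longrightarrow\ z + (a+p)\vartheta \in J_1(L).
\end{align*}
So $z + a\vartheta \in J_0(L) \cup (J_1(L) - p\vartheta)$ for all but at most $2L$ elements $a$ of $A_0 \cup A_1$. Now integrate \eqref{union-eq} over $z$; the mean of $\chi(\cV'')$ is $p\delta$.
\end{proof}

\begin{prop} \label{kappa-prop}
We have $\kappa = \delta^+$.
\end{prop}
\begin{proof}
Write $J_i = J_i(L)$. By \eqref{dens-eq}, \eqref{kappa-eq} and Lemma~\ref{prime-lem}, all large primes satisfy
\[ 2\kappa \leq 2|J_0| - |J_0 \cap (J_1 - p\vartheta)| + 2L/p. \]
The function $t \mapsto |J_0 \cap (J_1 - t)|$ is continuous on $\RR/\ZZ$ and has mean $|J_0|\,|J_1|$. By Vinogradov's theorem we can let $p \to \infty$ in such a way that $p\vartheta$ tends to a point where this function is maximal. Hence
\[ |J_0|\,|J_1| \leq 2(|J_0| - \kappa). \]
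For $L \to \infty$ this becomes $\kappa(\kappa - \delta) \leq 0$. Both factors are non-negative, so one of them vanishes.
\end{proof}

\subsection{Uniformity}

\begin{proof}[Proof of Theorem~\ref{line-thm}]
By (2) we may assume $A = \{0, \ldots, N-1\}$. First fix $\beta$ with $-1 \leq \sum \beta_P < 0$, and let $0 < \eta < 1$. By Proposition~\ref{kappa-prop} there is an $L$ with $\bar h^0(L) \leq (\delta^+ + \eta)L$. Cut $A$ into intervals of length $L$. Then (1) and Weyl's theorem for $L\vartheta$ give, for large $N$,
\[ h^0(\cV(\beta,A)) \leq \sum_{0 \leq i < \lfloor N/L \rfloor} h^0(iL\vartheta, L) + L \leq (\delta^+ + 2\eta)N. \]
Now move each $\beta_P$ by less than $\eta$. Then the integers $u_P(a)$, $a \in A$, change by at most $1$, and by Weyl's theorem at most $(6\eta + o(1))N$ of them change at all. Each single change alters $h^0$ by at most $1$, and $\delta$ moves by at most $3\eta$. Thus the estimate holds with $\varepsilon = 12\eta$ on a neighbourhood of $\beta$, for all large $N$. Modulo integral vectors with sum $0$, finitely many of these neighbourhoods cover the region $-1 \leq \sum \beta_P < 0$.
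\end{proof}

\section{Degenerations of $\mathbb{CP}^2$ blown up in $n$ points} \label{deg-sec}

\subsection{Numerical data}

\noindent Fix a non-square $n \geq 10$ and set
\[ g := \gcd(n,9), \qquad e := \frac{9}{g}, \qquad \nu := \frac{n}{g}, \qquad s := \frac{\sqrt{n}}{3}, \qquad \alpha := e(s-1). \]
Then $e$ and $\nu = es^2$ are coprime, and $s$ is irrational. From now on $\theta$ denotes the triple
\[ \theta_0 := -\frac{1}{\alpha}, \qquad \theta_1 := \frac{1}{\nu - es} = \frac{1}{s\alpha}, \qquad \theta_\infty := \frac{1}{es}. \]

\begin{lem} \label{k-lem}
There is an integer $k$ with $1 \leq k \leq \nu$ such that $k\theta$ is admissible.
\end{lem}
\begin{proof}
Condition (i) holds for all $k$. For (iii) note that $(\nu - e)\theta_1 - e\theta_\infty = 1$. Choose integers $u, v$ with $ue + v(\nu - e) = 1$ and set $\vartheta = u\theta_1 + v\theta_\infty$. Then
\[ e\vartheta = \theta_1 - v, \qquad (\nu - e)\vartheta = \theta_\infty + u. \]
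Hence (iii) holds for $\theta$, and so for all its multiples.

\noindent If $\alpha > 1$, then $\theta_1 + \theta_\infty = 1/\alpha < 1$, and (ii) holds with $k = 1$. Otherwise $\nu \leq e + 2 + 1/e$. This leaves six cases, for which (ii) is visible in the following table:
\[ \begin{array}{c|cccccc}
n & 10 & 11 & 12 & 15 & 18 & 27 \\ \hline
(e,\nu) & (9,10) & (9,11) & (3,4) & (3,5) & (1,2) & (1,3) \\
k & 10 & 11 & 4 & 5 & 2 & 2 \\
k\theta_1 & 19.48\ldots & 10.47\ldots & 7.46\ldots & 4.43\ldots & 3.41\ldots & 1.57\ldots \\
k\theta_\infty & 1.05\ldots & 1.10\ldots & 1.15\ldots & 1.29\ldots & 1.41\ldots & 1.15\ldots
\end{array} \]
\end{proof}

\noindent We fix such a $k$, and a polynomial $\Pi \in \CC[x]$ of degree $\nu$ with distinct roots $\xi_1, \ldots, \xi_\nu$ such that
\[ \Pi \equiv 1 + x^k \mod x^{k+1}. \]
For $k = \nu$ this is $1 + x^\nu$, and for $k < \nu$ we can add a general multiple of $x^\nu$ to $1 + x^k$.

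\noindent For real numbers $\lambda$ and $\sigma > 0$ consider the set of lattice points in a triangle,
\[ S(\lambda,\sigma) := \{ (a,b) \in \ZZ^2 : b \geq 0,\ a + \alpha b > \lambda,\ a + esb < \lambda + \sigma \}. \]
Let $U(\lambda,\sigma)$ be the span of the monomials $x^a y^b$ with $(a,b) \in S(\lambda,\sigma)$. Evaluation on the $m$-fold points $(\xi_i,1)$ is the map
\begin{equation} \label{toric-eq}
U(\lambda,\sigma) \longrightarrow \CC[x^{\pm 1},y]/(\Pi, y-1)^m.
\end{equation}
Let $R(\sigma,m)$ be the minimum of its rank over all $\lambda \in \RR$.

\noindent Finally let $\cE$ be as in Theorem~\ref{main-thm}, of rank $r$ and slope $\mu = c_1(\cE)/r$. For general points we consider
\[ \ev_{d,m}: H^0(\cE(d)) \longrightarrow H^0(\cE(d) \otimes \cO/\cI^m). \]
The first two degenerations will show
\begin{equation} \label{red-eq}
\rk \ev_{d,m} \geq g\,r\,R(\sigma,m) - O(1), \qquad \sigma := \frac{3(d+\mu)}{g},
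\end{equation}
whenever $\sigma > 0$, with a constant depending only on $\cE$. They adapt the degenerations of \cite{Ope26, Tev26} to vector bundles. Since $\ev_{d,m}$ is given by a matrix of regular functions of the points, we may bound its rank from below by using distinct points over any extension field of $\CC$.

\subsection{The First Degeneration}

\noindent Let $K$ be the field of Hahn series in $q$ with complex coefficients and real exponents. It is algebraically closed and complete for the valuation $v$ with $v(q) = 1$. Let $B = K^*/q^\ZZ$ be the Tate curve. On a Tate curve $K^*/Q^\ZZ$, the sections of a line bundle of degree $b$ are the Laurent series converging on $K^*$ which satisfy $G(Qx) = c\,x^{-b}G(x)$, for a constant $c \in K^*$ depending on the bundle (see \cite{FvdP04}). Let $N$ be the line bundle of degree $e$ on $B$ with $c = q^\alpha$. Its total space is
\[ \mathrm{Tot}(N) = (K^* \times K)/\langle \gamma \rangle, \qquad \gamma(x,y) = (qx, q^\alpha x^{-e} y). \]
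Let $z_1, \ldots, z_\nu \in \mathrm{Tot}(N)$ be the images of the points $(\xi_i,1)$.

\noindent Consider the \'etale cover $\phi: C = K^*/q^{g\ZZ} \to B$ of degree $g$. The smooth cubics on which $\cE$ is semistable form a non-empty open set defined over $\CC$. Their $j$-invariants omit only finitely many values, all complex, whereas $j(C) \notin \CC$. So we can embed $C$ as a cubic $\{F = 0\} \subset \PP^2_K$ with $\cE_{|C}$ semistable. After composing the embedding with a translation, $\cO_C(3) \cong \phi^* N$. The $z_i$ have $n$ preimages in $\mathrm{Tot}(\cO_C(3))$.

\noindent The family
\[ \mathcal{X} := \{ (p,y,\tau) : p \in \PP^2_K,\ y \in \cO(3)_p,\ F(p) = \tau y \} \]
is smooth over the $\tau$-line. Its fibres over $\tau \neq 0$ are planes, and the central fibre is $\mathrm{Tot}(\cO_C(3))$. Extend our $n$ points to sections over $K[[\tau]]$. Write
\[ H^0(\cE(d)) = \bigoplus_{j \geq 0} F^j W_j, \]
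where $W_j$ is a complement to $F \cdot H^0(\cE(d-3j-3))$ in $H^0(\cE(d-3j))$. The space $\bigoplus y^j W_j$ consists of sections of the pullback of $\cE(d)$ to $\mathcal{X}$. On the fibres $\tau \neq 0$ it restricts to $H^0(\cE(d))$. On the central fibre it restricts to a subspace of $\bigoplus y^j H^0(C, \cE(d-3j))$ of codimension at most $\sum_{i \in \ZZ} h^1(\cE(i)) < \infty$.

\noindent Set $V := \phi_*(\cE(d)_{|C})$. This bundle has rank $gr$ and slope $\sigma$. It is semistable, because $\phi^* V$ is a sum of translates of $\cE(d)_{|C}$. By semicontinuity and the projection formula, $\rk \ev_{d,m} + O(1)$ is at least the rank of the map
\[ \ev_V: \bigoplus_{0 \leq j < \sigma/e} y^j H^0(B, V \otimes N^{-j}) \longrightarrow \bigoplus_{i=1}^{\nu} V \otimes \cO_{\mathrm{Tot}(N)}/\mathfrak{m}_{z_i}^m. \]

\subsection{The Second Degeneration}

\noindent The next proposition completes the proof of \eqref{red-eq}.

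\begin{prop}
If $V$ is a semistable bundle of slope $\sigma > 0$ on $B$, then
\[ \rk \ev_V \geq \rk V \cdot R(\sigma,m). \]
\end{prop}
\begin{proof}
Filter $V$ by subbundles with stable quotients of slope $\sigma$. Semistable bundles of positive slope on $B$ have no $H^1$. Hence $\ev_V$ is block triangular, and its diagonal blocks are the maps belonging to these quotients. So we may assume that $V$ is stable, of rank $\rho$ and degree $\rho\sigma$.

\noindent By \cite{Ati57} a semistable bundle on an elliptic curve is stable if and only if rank and degree are coprime, and then it is determined by its rank and determinant. The push-forwards of line bundles of degree $\rho\sigma$ along $K^*/q^{\rho\ZZ} \to B$ are semistable, and they realize all determinants of this degree. Hence $V$ is one of them.

\noindent A section on $\mathrm{Tot}(N)$ is therefore a function $G(x,y)$ such that $G \circ \gamma^\rho$ is a fixed constant multiple of $x^{-\rho\sigma}G$. Its $\rho$ components are $G_i = G \circ \gamma^i$, $0 \leq i < \rho$, and they are evaluated at the points $(\xi_1,1), \ldots, (\xi_\nu,1)$. In other words, sections are tuples $(G_i)_{i \in \ZZ/\rho}$ with
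\[ G_{i+1} = c_i\, x^{b_i}\, G_i \circ \gamma, \qquad c_i \in K^*, \quad b_i \in \ZZ, \quad \sum b_i = \rho\sigma. \]
Choose real numbers $\lambda_i$ with $\lambda_{i+1} = \lambda_i + b_i - \sigma$ and $\sum \lambda_i = -\sum v(c_i)$. After rescaling the components we may assume $v(c_i) = -\lambda_i$.

\noindent Give the monomial $x^a y^j$ in the $i$-th component the weight $\omega = a + \alpha j - \lambda_i$. The recursion sends it to the monomial $x^{a + b_i - ej}y^j$ in the next component, multiplied by a constant of valuation $\omega$. The new monomial has weight $\omega + \sigma - ej$. Now $(a,j) \in S(\lambda_i,\sigma)$ means that $j \geq 0$ and
\[ 0 < \omega < \sigma - ej. \]
Start with such a monomial and run the recursion forwards and backwards. All further coefficients have positive valuation, and these valuations grow quadratically. So the terms add up to a section whose reduction to the residue field $\CC$ is the initial monomial. On these sections the matrix of $\ev_V$ reduces to the direct sum of the maps \eqref{toric-eq} for $\lambda_0, \ldots, \lambda_{\rho-1}$, and reduction does not increase the rank.
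\end{proof}

\subsection{The Third Degeneration}

\begin{prop} \label{toric-prop}
Fix $c > 0$. For $m \to \infty$ and uniformly for $|\sigma - esm| \leq c$,
\[ R(\sigma,m) \geq \min \left\{ \frac{\sigma^2}{2e} + \frac{\sigma}{2},\ \nu\binom{m+1}{2} \right\} - o(m). \]
\end{prop}

\noindent The proof takes up this subsection. Fix $\lambda$, and let $\mathcal{K}$ be the kernel of \eqref{toric-eq}. Let $\ell$ be a large integer. Constants written as $O(1)$ depend on $n$ and $c$ only, and in particular not on $\ell$.

\subsubsection{Layers}

Set $w = y - 1$. The columns of $S(\lambda,\sigma)$ are intervals. Hence the elements of $U(\lambda,\sigma)$ divisible by $w^j$ form the space $w^j\, U(\lambda, \sigma - esj)$. For $j \geq 0$ with $M := m - j \geq \ell$, let $\mathcal{K}_j$ be the space of those
\[ G = \sum_{i < \ell} G_i(x)\, w^i \in \CC[x^{\pm 1},w]/(w^\ell) \]
which lie in the image of $U(\lambda, \sigma - esj)$ and satisfy $\Pi^{M-i} \mid G_i$ for all $i$. Filtering $\mathcal{K}$ by powers of $w^\ell$ we obtain, for $t\ell \leq m$,
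\begin{equation} \label{layer-eq}
\dim \mathcal{K} \leq \dim \mathcal{K}_0 + \dim \mathcal{K}_\ell + \ldots + \dim \mathcal{K}_{(t-1)\ell} + |S(\lambda, \sigma - est\ell)|.
\end{equation}

\subsubsection{A normal form for one layer}

Let $G \in \mathcal{K}_j$. Write $G_i = \Pi^{M-i} Q_i$ and $Q = \sum Q_i(x) w^i$, so that
\[ G = \Pi^M\, Q(x, w/\Pi). \]
Set
\[ \beta_0 := \frac{\lambda}{\alpha}, \qquad \beta_1 := \theta_1(\nu m - \lambda - \sigma) - j, \qquad \beta_\infty := j - \theta_\infty(\lambda + \sigma). \]
The monomials $x^a y^b$ of $U(\lambda, \sigma - esj)$ satisfy
\[ b > \theta_0 a + \beta_0, \qquad -b > \theta_\infty a + \beta_\infty. \]
Such a monomial contributes to $G_i$ only if $b \geq i$. So the exponents in $G_i$ are smaller than $\lambda + \sigma - es(i+j)$. Subtracting $\nu(M-i)$, we see that the monomials $x^a w^i$ of $Q$ satisfy
\[ i > \theta_1 a + \beta_1. \]
The sum $\sum \beta_P = (esm - \sigma)/\alpha$ is bounded and does not depend on $j$. Put
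\[ \delta := \delta(\beta) = \frac{\sigma - esm}{\alpha} - \frac{1}{2}. \]

\noindent Let $(a_0,Z)$ be a lattice point nearest to the top vertex of the triangle defining $S(\lambda, \sigma - esj)$. Then $Z = (\sigma - esj)/e + O(1) = sM + O(1)$. Divide $G$ by $x^{a_0}y^Z$ and $Q$ by $x^{a_0}$. This replaces $\beta$ by $\beta + a_0\theta + (-Z,0,Z)$, which we call $\beta$ again. Its sum is unchanged, and now all $\beta_P = O(1)$. Set
\[ u_P(a) := \lfloor \theta_P a + \beta_P \rfloor + 1, \qquad L_a := \langle\, y^b : u_0(a) \leq b \leq -u_\infty(a) \,\rangle. \]
Then
\begin{equation} \label{col-eq}
\dim L_a = (\theta_1 a + O(1))^+, \qquad u_1(a) = \theta_1 a + O(1).
\end{equation}
Choose an integer $a_1 = O(1)$ such that $L_a = 0$ for $a < a_1$. In $\mathcal{R} := x^{a_1}\CC[[x]][w]/(w^\ell)$ we consider two subspaces:
\begin{itemize}[leftmargin=*]
\item $\cL$ consists of the series whose coefficient of $x^a$ lies in the image of $L_a$, for all $a$;
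\item $\cQ$ consists of the series whose coefficient of $x^a$ is divisible by $w^{u_1(a)^+}$, for all $a$.
\end{itemize}
Any $i$ consecutive powers of $y$ form a basis of $\CC[w]/(w^i)$. So by \eqref{col-eq}, $\cL$ has finite codimension and $\cQ$ has finite dimension. For fixed $\ell$ only finitely many pairs $(\cL,\cQ)$ occur. Since $\Pi$ is a unit in $\CC[[x]]$, we have shown that $\mathcal{K}_j$ embeds into the kernel of
\begin{equation} \label{block-eq}
\cQ \longrightarrow \mathcal{R}/\cL, \qquad Q \longmapsto y^{-Z}\, \Pi^M\, Q(x, w/\Pi).
\end{equation}

\subsubsection{Passing to the limit}

Multiplication by $(1+w)^Z$ is an automorphism of $\cQ$, and rescaling $x$ preserves both $\cQ$ and $\cL$. Put $\Pi_M := \Pi(M^{-1/k}x)$. Then \eqref{block-eq} has the same rank as
\[ Q \longmapsto \Pi_M^M \left( \frac{1 + w/\Pi_M}{1+w} \right)^{Z} Q(x, w/\Pi_M). \]
For $M \to \infty$ we have $\Pi_M = 1 + x^k/M + o(1/M)$ and $Z/M \to s$. So these maps converge to the multiplication by
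\[ \exp(x^k \psi), \qquad \psi := 1 - s\,\frac{w}{1+w}. \]
Rank is lower semicontinuous, and there are only finitely many pairs $(\cL,\cQ)$. Hence there is an $M_0 \geq \ell$, depending only on $n$, $c$, $\ell$, such that
\begin{equation} \label{lim-eq}
\dim \mathcal{K}_j \leq \dim \bigl( \exp(x^k\psi)\,\cQ \cap \cL \bigr) \qquad \text{for } m - j \geq M_0.
\end{equation}

\subsubsection{Replacing $\psi$ by a constant}

Let $D = \lfloor k\theta_1 \rfloor$ and $D' = \lfloor k\theta_\infty \rfloor$. If $\psi_1 \in w^{D+1}\CC[[w]]$, then $\exp(x^k\psi_1)\,\cQ = \cQ$. If $\psi_2$ is a linear combination of the powers $y^b$ with $k\theta_0 < b < -k\theta_\infty$, then $\exp(x^k\psi_2)\,\cL = \cL$. Since $k\theta$ is admissible, these exponents are
\[ -D-D' \leq b \leq -D'-1. \]
So the sums $\psi_1 + \psi_2$ form the kernel of the linear form
\[ \Lambda: \CC[[w]] \to \CC, \qquad \varphi \mapsto \text{coefficient of } w^D \text{ in } (1+w)^{D+D'}\varphi. \]
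Now $\Lambda(1) = \binom{D+D'}{D}$ is a non-zero integer, $\Lambda(\frac{w}{1+w})$ is an integer, and $s$ is irrational. Thus $\Lambda(\psi) \neq 0$, and $\psi = c_0 + \psi_1 + \psi_2$ with a constant $c_0 \neq 0$. After rescaling $x$ once more, the right hand side of \eqref{lim-eq} becomes
\[ \dim \{ G \in \cL : \exp(x^k)\, G \in \cQ \}. \]

\subsubsection{Applying Theorem~\ref{line-thm}}

Write $G = \sum f_a x^a$. The conditions on $G$ say that $f_a$ lies in the image of $L_a$ in $\CC[w]/(w^\ell)$, and that
\[ w^{u_1(a)^+} \text{ divides } \sum_{i \geq 0} \frac{f_{a-ki}}{i!} \qquad \text{for all } a. \]
This system is triangular in $a$. So its number of independent solutions is at most the sum of the corresponding numbers for the diagonal blocks, for any partition of the indices into intervals.

\noindent By \eqref{col-eq} there is an interval $A$ of length $\ell/\theta_1 + O(1)$ on which both $\dim L_a$ and $u_1(a)$ lie between $1$ and $\ell$. Each index $a \notin A$ is taken as a block by itself. It contributes
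\[ \bigl( \min\{\dim L_a, \ell\} - u_1(a)^+ \bigr)^+. \]
This number is $O(1)$, and it vanishes for all but $O(1)$ indices outside $A$.

\noindent The block belonging to $A$ splits according to the residue class of $a$ modulo $k$. On the class of $i$, its solutions are global sections of the bundle of Construction~\ref{V-const} for the admissible triple $k\theta$ and the offsets $\beta + i\theta$. Note that $\delta(\beta + i\theta) = \delta$. Given $\eta > 0$, Theorem~\ref{line-thm} therefore allows us to fix $\ell$ so large that
\[ \dim \mathcal{K}_j \leq (\delta^+ + \eta)\,\frac{\ell}{\theta_1} \qquad \text{for } m - j \geq M_0. \]
In \eqref{layer-eq} we take $t$ maximal with $m - (t-1)\ell \geq M_0$. The last term is then bounded independently of $m$. As $\eta$ was arbitrary,
\begin{equation} \label{ker-eq}
\dim \mathcal{K} \leq \frac{\delta^+ m}{\theta_1} + o(m).
\end{equation}

\noindent Row $b$ of $S(\lambda,\sigma)$ consists of the integers strictly between $\lambda - \alpha b$ and $\lambda + \sigma - esb$. Weyl's theorem for $\alpha$ and $es$ gives, uniformly in $\lambda$,
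\[ |S(\lambda,\sigma)| = \sum_{b \geq 0} (\sigma - eb)^+ + o(m) = \frac{\sigma^2}{2e} + \frac{\sigma}{2} + o(m). \]
On the other hand,
\[ \frac{\sigma^2}{2e} + \frac{\sigma}{2} - \nu\binom{m+1}{2} = sm(\sigma - esm) - \frac{\nu - es}{2}\,m + O(1) = \frac{\delta m}{\theta_1} + O(1). \]
The rank of \eqref{toric-eq} is $|S(\lambda,\sigma)| - \dim \mathcal{K}$, so \eqref{ker-eq} proves Proposition~\ref{toric-prop}. \qed

\subsection{Bounds}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Fix $c > 0$ and suppose first that $|d - \sqrt{n}\,m| \leq c$. Then $\sigma = 3(d+\mu)/g = esm + O(1)$. For large $m$, Riemann-Roch shows that the source of $\ev_{d,m}$ has dimension
\[ \frac{r}{2}\bigl( (d+\mu)^2 + 3(d+\mu) \bigr) + O(1) = gr\left( \frac{\sigma^2}{2e} + \frac{\sigma}{2} \right) + O(1). \]
Its target has dimension $gr\nu\binom{m+1}{2}$. By \eqref{red-eq} and Proposition~\ref{toric-prop}, the kernel or the cokernel of $\ev_{d,m}$ has dimension $o(m)$.

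\noindent Choose $c$ so large that, for large $m$, the source is smaller than the target at the lower end of this range of degrees and larger at the upper end. Multiplication by a linear form not vanishing at the points shows that the dimension of the kernel does not decrease with $d$, and that of the cokernel does not increase. Hence the conclusion holds for all $d$. Finally, $h^0(\cE(d) \otimes \cI^m)$ is the dimension of the kernel, and $h^1(\cE(d) \otimes \cI^m)$ exceeds the dimension of the cokernel by $h^1(\cE(d))$, which is bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-cor}]
Part (a) is the case $\cE = \cO_{\PP^2}$. If $\cE$ is exceptional, then $H^0(\mathcal{E}nd(\cE)) = \CC$ and $H^1(\mathcal{E}nd(\cE)(-3)) = H^1(\mathcal{E}nd(\cE))^\vee = 0$. So $\cE$ is simple on every smooth cubic, and hence semistable there. In particular Theorem~\ref{main-thm} applies to $\Omega_{\PP^2}$.

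\noindent By the Euler sequence the multiplication map
\[ I_d \otimes H^0(\cO_{\PP^2}(1)) \longrightarrow I_{d+1} \]
has kernel $H^0(\Omega_{\PP^2}(d+1) \otimes \cI^m)$, and its cokernel embeds into $H^1(\Omega_{\PP^2}(d+1) \otimes \cI^m)$. Thus the number of minimal generators of degree $d+1$ is
\[ (\dim I_{d+1} - 3\dim I_d)^+ + o(m), \]
and together with (a) this gives (b). Since $I$ has projective dimension $1$, the number of generators minus the number of syzygies in a given degree is the third difference of $\dim I_d$. This determines the remaining Betti numbers.
\end{proof}

\noindent To recover the Seshadri constant, suppose that there is a curve of degree $d < \sqrt{n}\,m$ with multiplicity $m$ at $n$ general points. Pick $d'$ with $d < d' < \sqrt{n}\,m$. The multiples of its $t$-th power span a space of forms of degree $\lfloor td' \rfloor$ whose dimension grows like $t^2$. But the expected dimension for multiplicity $tm$ is $0$ for large $t$, contradicting the corollary. Unequal multiplicities reduce to equal ones by permuting the points. So the constant at very general points is $1/\sqrt{n}$, which for $n = 10$ contains the bound $\frac{117}{370}$ of \cite{Eck09}.

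\section{Remaining problems} \label{end-sec}

\subsection{Exact maximal rank}

The error $o(m)$ cannot be removed by the present argument. If a column of $S(\lambda,\sigma)$ contains more than $m$ points, then a monomial times $(y-1)^m$ lies in the kernel of \eqref{toric-eq}, whatever the expected dimension is. An exact result would have to show that such limit sections do not lift to the plane.

\subsection{Squares and unequal multiplicities}

If $n$ is a square, the triple $\theta$ is rational and Theorem~\ref{line-thm} does not apply. For multiplicities in arbitrary ratios the sum $\sum \beta_P$ is no longer the same on all layers. In that case our method does not determine even the terms of order $m^2$, that is, the nef cone of $\mathbb{CP}^2$ blown up in $10$ points.

\end{document}
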